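\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{{\bm D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rU}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\title[Cyclic Group and the Inverse of an Unknown Unitary]
{The Cyclic Group and \\ the Inverse of an Unknown Unitary}
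\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $d \geq 3$ exactly $d^2+1$ uses of an unknown
$d \times d$ unitary are necessary and sufficient to implement its
inverse with certainty and without error. The previous bounds were
$d^2$ and about $\pi d^2/2$. Moreover, the best fidelity attainable
with $n < d^2$ uses is $(n + O(\sqrt n))/d^2$.
\end{abstract}

\maketitle

\section{Introduction}

A unitary evolution is reversible, but it is not obvious how to
reverse one that is available only as a black box. The exact
protocols of Quintino, Dong, Shimbo, Soeda, and Murao \cite{q} are
allowed to fail with some probability. Yoshida, Soeda, and Murao
\cite{ysm} found that for a $2 \times 2$ unitary four uses give the
inverse with no failure and no error. Chen, Mo, Liu, Zhang, and Wang
\cite{cm} then showed that finitely many uses suffice in every
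dimension. This left the problem of finding the least number of uses.
We begin with the model, which is that of quantum combs \cite{cdp}
with every channel dilated to an isometry.

\begin{definition}\label{def:protocol}
Let $d \geq 2$. A \textit{protocol with $n$ queries} consists of
finite dimensional Hilbert spaces $K_0 = \bC, K_1, \dots, K_{n+1}$
and isometries $T_t : \bC^d \otimes K_{t-1} \to \bC^d \otimes K_t$.
For $U \in \rU(d)$ and $1 \leq t \leq n$ we put
\[
\Psi_0(U) = 1, \quad
\Psi_t(U) = (U \otimes 1)\, T_t \Psi_{t-1}(U), \quad
\Psi(U) = T_{n+1}\Psi_n(U).
\]
\end{definition}

\begin{definition}\label{def:inverts}
The protocol \textit{inverts} if for every $U$ there is $\chi(U) \in
K_{n+1}$ such that $\Psi(U)\xi = U^{-1}\xi \otimes \chi(U)$ for all
$\xi \in \bC^d$. Its \textit{fidelity} is
\[
\int_{\rU(d)} \Big\| \frac1d \sum_{j=1}^d
(e_j^* U \otimes 1)\Psi(U) e_j \Big\|^2 \, dU .
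\]
We let $N(d)$ be the least number of queries of a protocol that
inverts, and $F(n,d)$ the supremum of the fidelities of protocols
with $n$ queries.
\end{definition}

As $\Psi$ is homogeneous in $U$, nothing changes if we restrict to
unitaries of determinant one. Our main result, Theorem
\ref{thm:main}, is that
\[
N(d) = d^2 + 1 \quad \text{for all } d \geq 3.
\]

\begin{example}
When $d = 2$ and $\det U = 1$ we have $U^{-1} = \epsilon U^t
\epsilon^{-1}$ with $\epsilon = \left(\begin{smallmatrix} 0 & 1 \\ -1
& 0 \end{smallmatrix}\right)$. So inverting is the same as
transposing. Here $N(2) = 4$, by \cite{ysm} and \cite{oym}.
\end{example}

\begin{example}\label{ex:amplify}
In general $U^{-1}$ is the transpose of $\overline U$, and $\overline
U$ can be had for $d-1$ queries \cite{msm}. The circuit of \cite{cm}
uses the clock and shift matrices to produce $U^{-1}$ with amplitude
$1/d$, and then amplifies this amplitude. It gives $N(d) \leq
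(\frac\pi2 + o(1))\, d^2$.
\end{example}

\begin{remark}\label{rem:earlier}
The best lower bound so far is $N(d) \geq d^2$, due to Odake,
Yoshida, and Murao \cite{oym}. Thus the order of growth of $N(d)$ was
known, but its leading term was not. Exact circuits for $d = 3$ have
recently been given by Y.-A.~Chen \cite{ch}, and we claim no priority
in that dimension.

For approximate inversion K.~Chen, Yu, and Zhang \cite{cyz} proved
that
\begin{equation}\label{eq:cyz}
F(n,d) \leq \frac{n+1}{d^2}.
\end{equation}
Equality holds for $n \leq d-1$ by \cite{yk}. On the basis of the
numerical work in \cite{gy}, it is suggested in \cite{cyz} that the
bound is optimal with no loss of a constant factor. Theorem
\ref{thm:fidelity} confirms this to leading order in the whole range
$n < d^2$.
\end{remark}

\begin{remark}\label{rem:tools}
Like Arizmendi and Mingo \cite{am}, we study a transposed matrix. To
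find the distribution of the transpose of a matrix with non-commuting
entries, they write the transpose in terms of the two representations
of the cyclic group generated by the clock and the shift. We use
their formula in Corollary \ref{cor:flip}, though not their freeness
theorem. Our matrix is the
matrix of invariant vector fields on $\rU(d)$. A query adds the flip
to it, and the transpose of the flip is $d$ times the average over
two commuting cyclic actions. So a query changes the transposed
matrix by $d$ times a projection, and the range of this projection
consists of the functions $U^{-1} \otimes \chi(U)$ that we wish to
reach. We can then follow the distribution of the transposed matrix
through the protocol by means of its Cauchy transform.

Several other ingredients are known. The spectrum of the matrix of
vector fields goes back to Perelomov and Popov \cite{pp}, and its
relation to free probability to Biane \cite{bi}. The rational
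function attached to a Young diagram is Kerov's \cite{ke}, and his
interlacing sequences are used in the proof of (\ref{eq:cyz}).
Describing an algorithm by its reduced density matrices is the method
of \cite{bss}. Representation theoretic descriptions of protocols and
of queries are given in \cite{gy} and \cite{fl}. What we add is the
criterion of Proposition \ref{prop:steps} and the explicit measures
of Proposition \ref{prop:staircase}.
\end{remark}

\begin{remark}\label{rem:picture}
Let us describe the outcome when $d = 2$. After $t$ queries a
protocol determines a random Young diagram with $t+1$ boxes, one of
which is marked. The distribution of the transposed matrix is that of
the diagonal on which the mark lies. For a protocol with four queries
it passes through
\[
\delta_0, \qquad \tfrac14 \delta_{-1} + \tfrac34 \delta_1, \qquad
\tfrac34 \delta_0 + \tfrac14 \delta_2 .
\]
For general $d$ we shall carry the mark across a $d \times d$ square,
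from one corner to the opposite one. Spreading the mark away from the
main diagonal costs extra queries. With $d^2$ queries we would have
to use just two transitions, as above, and this is impossible for $d
\geq 3$. One more query leaves enough room in every dimension. The
precise statements are in Section \ref{sec:return}.
\end{remark}

\section{Preliminaries and Notations}

\subsection{The transpose and the cyclic group}
We write $e_{ij}$ for the matrix units and $\tr$ for the normalized
trace of $M_d(\bC)$. Let $\omega = \exp(2\pi i/d)$ and $\bD =
\mathrm{diag}(1, \omega, \dots, \omega^{d-1})$. Let $S$ be the
permutation matrix with $S_{ij} = 1$ for $j \equiv i+1 \pmod d$. Then
$S\bD = \omega \bD S$.

\begin{proposition}[{\cite[\S 3.1]{am}}]\label{prop:am}
Let $\cA$ be a unital algebra and $Z \in M_d(\cA)$. The part of $Z^t$
lying on the cyclic diagonal $j \equiv i + k$ is $\frac1d
\sum_{l=1}^d \bD^l S^k Z \bD^{-l} S^k$.
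\end{proposition}

\begin{corollary}\label{cor:flip}
Regard the flip $\Sigma = \sum_{i,j} e_{ij} \otimes e_{ji}$ as a
matrix with entries in $\cA = M_d(\bC)$. Then $\Sigma^t = \sum_{i,j}
e_{ij} \otimes e_{ij}$ equals $d\,\Pi_0$, where $\Pi_0$ is the
orthogonal projection onto the span of $\sum_i e_i \otimes e_i$.
\end{corollary}

\begin{proof}
We sum Proposition \ref{prop:am} over $k$ and move $\Sigma$ to the
right:
\[
\Sigma^t = \frac1d \sum_{k,l=1}^d
(\bD \otimes \bD^{-1})^l (S \otimes S)^k \, \Sigma .
\]
The unitaries $\bD \otimes \bD^{-1}$ and $S \otimes S$ commute and
have order $d$. Their common fixed vectors are the multiples of
$\sum_i e_i \otimes e_i$. Hence $\Sigma^t = d\,\Pi_0 \Sigma =
d\,\Pi_0$.
\end{proof}

\subsection{Diagrams}
A \textit{diagram} is a weakly decreasing sequence $\mu \in \bZ^d$,
and $|\mu| = \sum_i \mu_i$. We identify $\mu$ with the set of boxes
$(i,j) \in [d] \times \bZ$ with $j \leq \mu_i$, and we write $\square
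= (1, 0, \dots, 0)$. The box $(i,j)$ lies on the \textit{diagonal} $j
- i$.

A box is \textit{removable}, or \textit{addable}, if removing it from
$\mu$, or adding it to $\mu$, gives a diagram. Let $\Rem(\mu)$ and
$\Add(\mu)$ be the sets of diagonals of these boxes. The resulting
diagrams are denoted $\mu - y$ for $y \in \Rem(\mu)$ and $\mu + x$
for $x \in \Add(\mu)$. Note that the last box of row $d$ is always
removable, even if $\mu_d = 0$. Put
\begin{equation}\label{eq:R}
R_\mu(u) = \prod_{i=1}^d \frac{u - (\mu_i - i)}{u - (\mu_i - i + 1)}.
\end{equation}
After cancellation the zeros of $R_\mu$ are the points of $\Rem(\mu)$
and its poles are the points of $\Add(\mu)$, all of them simple. In
particular these two sets are disjoint and of the same size.

Let $V_\mu$ be the irreducible representation of $\rU(d)$ with
highest weight $\mu$. Let $\cO$ be the algebra of functions of $U$
generated by the entries of $U$ and by $(\det U)^{-1}$. We need three
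standard facts, see \cite{gw}.

\smallskip\noindent
$i)$ Under the action $f(U) \mapsto f(g^{-1}Uh)$ of $\rU(d) \times
\rU(d)$ we have $\cO = \bigoplus_\lambda V_\lambda^* \otimes
V_\lambda$.

\smallskip\noindent
$ii)$ $V_\mu \otimes \bC^d = \bigoplus_{x} V_{\mu + x}$ and $V_\mu
\otimes (\bC^d)^* = \bigoplus_{y} V_{\mu - y}$.

\smallskip\noindent
$iii)$ The Casimir element $\sum_{i,j} e_{ij}e_{ji}$ of the
enveloping algebra of $\mathfrak{gl}_d$ acts on $V_\mu$ and on
$V_\mu^*$ by the scalar $C(\mu) = \sum_i \mu_i(\mu_i + d + 1 - 2i)$.

\subsection{Cauchy transforms and purifications}
All our measures have finite support. The Cauchy transform of a
measure $\alpha$ on $\bR$ is $G_\alpha(u) = \sum_x \alpha(x)/(u-x)$.
The coefficient of $u^{-k-1}$ in its expansion at infinity is the
$k^{th}$ moment of $\alpha$. A real rational function that vanishes
at infinity and has only simple real poles is the Cauchy transform of
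the signed measure given by its residues. Inequalities between
rational functions are meant to hold on $\bR$, away from the poles.

We also use the uniqueness of purifications. Suppose that $\xi \in H
\otimes K$ and $\xi' \in H \otimes K'$ have the same reduced density
matrix on $H$, and that $\dim K \leq \dim K' < \infty$. Then $\xi' =
(1 \otimes T)\xi$ for some isometry $T : K \to K'$.

\section{Diagonal decompositions of protocols}

\subsection{The transposed matrix of vector fields}

\begin{notation}
Let $\cH$ be the space of row vectors of length $d$ with entries in
$\cO$. A function $\Psi : \rU(d) \to \mathrm{Hom}(\bC^d, K)$ with
entries in $\cO$ is an element of $\cH \otimes K$. We use the norm
$\|\Psi\|^2 = \int \tr(\Psi^*\Psi)\, dU$, so that the functions in
Definition \ref{def:protocol} are unit vectors.

The group $\Gamma = \rU(d) \times \rU(d)$ acts unitarily on $\cH$ by
$f(U) \mapsto f(g^{-1}Uh)g^{-1}$. By ($i$) and ($ii$),
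\begin{equation}\label{eq:H}
\cH = \bigoplus_{\mu} \bigoplus_{y \in \Rem(\mu)} \cH_{\mu,y},
\qquad \cH_{\mu,y} \cong V_\mu^* \otimes V_{\mu - y}.
\end{equation}
The summands are irreducible and pairwise inequivalent. We call
$(\mu, y)$ a \textit{marked diagram}, the \textit{mark} being the
removable box on the diagonal $y$. The \textit{weight} of $\Psi \in
\cH \otimes K$ is the measure $w$ on marked diagrams for which
$w(\mu,y)$ is the squared norm of the component of $\Psi$ in
$\cH_{\mu,y} \otimes K$. Isometries acting on $K$ do not change the
weight.
\end{notation}

\begin{notation}
The elements of $\cO$ are defined on all invertible matrices, and we
let $\partial_{ij} f(U) = \frac{d}{ds} f(\exp(s e_{ij})U)|_{s=0}$.
The matrix of vector fields is $(\partial_{ji})_{ij}$, and we let $Y$
be its transpose. It acts on $\cH$ by $(Yf)_i = \sum_j \partial_{ij}
f_j$.

Let $\cM = \cH \otimes \bC^d = M_d(\cO)$, on which $Y$ acts row by
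row. For $Z \in \cM$ put
\[
(JZ)(U) = U Z(U), \qquad (\Pi Z)(U) = \tr(UZ(U))\, U^{-1}.
\]
The unitary $J$ is a query. Finally let $X = J^{-1} Y J$.
\end{notation}

\begin{lemma}\label{lemma:Y}
$i)$ $Y$ acts on $\cH_{\mu,y}$ as the scalar $y$.

\noindent
$ii)$ $\Pi$ is an orthogonal projection and $X = Y + d\,\Pi$.
\end{lemma}

\begin{proof}
($i$) The element $e_{ij}$ of the complexified Lie algebra of the
first factor of $\Gamma$ acts on $\cH$ by $f \mapsto -\partial_{ij}f
- f e_{ij}$. The cross term of the Casimir element is thus $2
\sum_{i,j} (\partial_{ij} f) e_{ji} = 2Yf$. If the mark is in row
$i$, then on $\cH_{\mu,y}$ we get
\[
2Y = C(\mu) - C(\mu - y) - d = 2(\mu_i - i) = 2y .
\]

($ii$) Identify a matrix $Z$ with $\sum_{i,r} Z_{ri}\, e_i \otimes
e_r$. Then $\Pi_0 Z = \tr(Z)1$, so $\Pi = J^{-1}\Pi_0 J$ is an
orthogonal projection. Also $Y = \sum_{i,j} (e_{ij} \otimes 1)
\partial_{ij}$. The Leibniz rule gives $\partial_{ij} J = J
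\partial_{ij} + (1 \otimes e_{ij}) J$. Hence $YJ = JY + \Sigma^t J$,
and Corollary \ref{cor:flip} finishes the proof.
\end{proof}

Observe that the fidelity of a protocol is $\|(\Pi \otimes
1)\Psi\|^2$. So a protocol inverts if and only if $(\Pi \otimes
1)\Psi = \Psi$, that is, if and only if its fidelity is $1$.

\subsection{The effect of a query}

\begin{definition}\label{def:move}
A \textit{move} at $\mu$ is a pair $(\alpha, \beta)$ of positive
measures of the same mass, with $\alpha$ on $\Rem(\mu)$ and $\beta$
on $\Add(\mu)$, such that
\[
R_\mu \cdot (G_\beta - G_\alpha) \geq 0 .
\]
\end{definition}

The moves at $\mu$ form a convex cone, which includes the zero move.

We let $\Gamma$ act on $\cM$ in two ways. The \textit{first action}
is $Z(U) \mapsto h Z(g^{-1}Uh) g^{-1}$ and the \textit{second} is
$Z(U) \mapsto g Z(g^{-1}Uh) g^{-1}$. Each is the tensor product of
the action on $\cH$ with an action on $\bC^d$, and $J$ carries the
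first to the second. Write the isotypic decomposition for the first
action as
\[
\cM = \bigoplus_{\mu,\nu} \cM_{\mu\nu}, \qquad
\cM_{\mu\nu} = V_\mu^* \otimes V_\nu \otimes L_{\mu\nu}.
\]
The operators $X$, $Y$, and $\Pi$ commute with the first action. So
they act on the multiplicity spaces $L_{\mu\nu}$.

\begin{lemma}\label{lemma:blocks}
$i)$ Let $\nu \neq \mu$. Then $L_{\mu\nu} \neq 0$ exactly when $\nu =
(\mu + x) - y$ for some $x \in \Add(\mu)$ and $y \in \Rem(\mu) \cap
\Rem(\mu + x)$. In this case $\cM_{\mu\nu} \subseteq \cH_{\mu,y}
\otimes \bC^d$ and $J\cM_{\mu\nu} \subseteq \cH_{\mu+x,y} \otimes
\bC^d$.

\noindent
$ii)$ On $L_{\mu\mu}$ the operators $Y$ and $X$ have simple spectra
$\Rem(\mu)$ and $\Add(\mu)$. The $y$-eigenspace of $Y$ in
$\cM_{\mu\mu}$ lies in $\cH_{\mu,y} \otimes \bC^d$, and $J$ maps the
$x$-eigenspace of $X$ into $\cH_{\mu+x,x} \otimes \bC^d$.

\noindent
$iii)$ $\Pi$ vanishes on $L_{\mu\nu}$ for $\nu \neq \mu$. On
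$L_{\mu\mu}$ it is the projection onto a unit vector $\zeta_\mu$.
\end{lemma}

\begin{proof}
For the first action, $\cH_{\mu,y} \otimes \bC^d$ is the sum of the
$V_\mu^* \otimes V_\nu$, where $\nu$ is obtained by adding a box to
$\mu - y$. For the second action, $\cH_{\kappa,z} \otimes \bC^d$ is
the sum of the $V_\mu^* \otimes V_{\kappa - z}$, where $\mu$ is
obtained by removing a box from $\kappa$. In both sums each term
occurs once.

Fix the type $V_\mu^* \otimes V_\nu$. If $\nu \neq \mu$ we must have
$\mu - y = \mu \cap \nu$ and $\kappa = \mu \cup \nu$, and in both
cases the mark is the box $\mu \setminus \nu$. This is ($i$). If $\nu
= \mu$ then every $y \in \Rem(\mu)$ occurs, as does every $(\kappa,
z) = (\mu + x, x)$. With Lemma \ref{lemma:Y} this gives ($ii$).
Finally, the function $U^{-1}$ is fixed by the first action. So the
range $\cO \cdot U^{-1}$ of $\Pi$ is isomorphic to $\bigoplus_\mu
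V_\mu^* \otimes V_\mu$, which is ($iii$).
\end{proof}

\begin{lemma}\label{lemma:rank-one}
$i)$ The spectral measure $q_\mu$ of $Y$ at $\zeta_\mu$ is given by
$1 - d\, G_{q_\mu} = 1/R_\mu$. With $l_i = \mu_i - i$, its first two
moments are
\begin{equation}\label{eq:moments}
\frac{|\mu| - d^2}{d} \quad \text{and} \quad
\frac1d \bigg( \sum_i l_i^2 - (d-1)\sum_i l_i + \binom d3 \bigg).
\end{equation}

\noindent
$ii)$ A pair $(\alpha,\beta)$ is a move at $\mu$ if and only if
$\alpha$ and $\beta$ are the spectral measures of $Y$ and $X$ at some
vector $\psi \in L_{\mu\mu}$.
\end{lemma}

\begin{proof}
Write $\zeta = \zeta_\mu$. On $L_{\mu\mu}$ we have $X = Y + d\,
\zeta\zeta^*$. Let $A(u) = \det(u - X)$ and $B(u) = \det(u - Y)$.
These have the same degree $r$, and $R_\mu = B/A$.

($i$) The determinant of a rank one perturbation gives $A/B = 1 - d\,
G_{q_\mu}$. We get (\ref{eq:moments}) by expanding $1/R_\mu = \prod_i
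(1 - (u - l_i)^{-1})$ at infinity. Since $A$ and $B$ have no common
zero, we also see that $q_\mu(y) > 0$ for every $y \in \Rem(\mu)$.

($ii$) Let $\alpha$ and $\beta$ be the spectral measures at $\psi$,
and write $\zeta^*(u - Y)^{-1}\psi = P(u)/B(u)$. As all $q_\mu(y)$
are positive, $\psi \mapsto P$ is a bijection onto the complex
polynomials of degree less than $r$. For real $u$ the resolvent
formula for a rank one perturbation gives
\[
G_\beta(u) - G_\alpha(u)
= \frac{d\, |\zeta^*(u - Y)^{-1}\psi|^2}{1 - d\, G_{q_\mu}(u)}
= \frac{d\, |P(u)|^2}{A(u)B(u)} .
\]
So $(\alpha,\beta)$ is a move. Conversely, for any move $AB(G_\beta -
G_\alpha)$ is a polynomial which is non-negative on $\bR$. Its degree
is at most $2r - 2$, because the masses agree. It therefore equals
$d\,|P|^2$ for some $P$ of degree less than $r$. Comparing residues
shows that the corresponding $\psi$ has spectral measures $\alpha$
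and $\beta$.
\end{proof}

\begin{definition}\label{def:step}
Let $w$ be a probability measure on marked diagrams. A \textit{step}
transforms $w$ as follows. For each $\mu$ we choose a move
$(\alpha_\mu, \beta_\mu)$ with $\alpha_\mu(y) \leq w(\mu,y)$ for all
$y$. We take the mass $\alpha_\mu(y)$ from each $(\mu,y)$ and put the
mass $\beta_\mu(x)$ on each $(\mu + x, x)$. The rest of the mass at
$(\mu,y)$ \textit{waits}: it is shared in any way among the marked
diagrams of the form $(\mu + x, y)$. If there are none, no mass may
be left over.

A \textit{history} is a sequence $w_0, \dots, w_n$ in which $w_0$ is
the point mass at $(\square, 0)$ and each $w_t$ comes from $w_{t-1}$
by a step.
\end{definition}

\begin{remark}\label{rem:waiting}
The measure $w_t$ lives on diagrams with $|\mu| = t+1$, so all the
mass that visits a given diagram does so at the same time. Waiting
does not change the marked box. If $\mu \subseteq \kappa$ and a box
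is removable in both, then it is removable in every diagram between
them. So mass marking this box can go from $\mu$ to $\kappa$ by
waiting.
\end{remark}

\begin{proposition}\label{prop:steps}
$i)$ In any protocol the weights $w_0, \dots, w_n$ of $\Psi_0, \dots,
\Psi_n$ form a history. If the protocol inverts, then $w_n(\mu,
\cdot)$ is a multiple of $q_\mu$ for every $\mu$.

\noindent
$ii)$ For every history $w_0, \dots, w_n$ there is a protocol with
$n$ queries and fidelity
\[
\sum_\mu \Big( \sum_y \sqrt{w_n(\mu,y)\, q_\mu(y)} \Big)^2 .
\]
If each $w_n(\mu,\cdot)$ is a multiple of $q_\mu$, this protocol
inverts.
\end{proposition}

\begin{proof}
($i$) The rows of $\Psi_0$ are constant, so they lie in
$\cH_{\square,0}$. The vector $Z = T_t\Psi_{t-1} \in \cM \otimes K_t$
has weight $w_{t-1}$, and $\Psi_t = (J \otimes 1)Z$. Let $Z_{\mu\nu}$
be its component in $\cM_{\mu\nu} \otimes K_t$. The projections
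defining the weight commute with both actions. So $w_{t-1}$ is the
sum of the weights of the $Z_{\mu\nu}$, and $w_t$ is the sum of the
weights of their images.

By Lemma \ref{lemma:blocks}, the components with $\nu \neq \mu$
describe waiting. The component $Z_{\mu\mu}$ is a finite family of
vectors of $L_{\mu\mu}$, so by Lemma \ref{lemma:rank-one} it
describes a sum of moves at $\mu$, which is a move. If the protocol
inverts, then $\Psi$ has weight $w_n$ and lies in the range of $\Pi
\otimes 1$. The last claim now follows from Lemma \ref{lemma:blocks}
($iii$).

($ii$) Call a vector of $\cH \otimes K$ \textit{invariant} if its
reduced density matrix on $\cH$ commutes with $\Gamma$. By
(\ref{eq:H}) and Schur's lemma, this density matrix is then
determined by the weight. The vector $\Psi_0$ is invariant. Suppose
we have constructed an invariant $\Psi_{t-1}$ of weight $w_{t-1}$.

For the given step, choose $\psi_{\mu\mu} \in L_{\mu\mu}$ realizing
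the move at $\mu$. For $\nu = (\mu + x) - y \neq \mu$ choose
$\psi_{\mu\nu} \in L_{\mu\nu}$ whose squared norm is the mass that
waits from $(\mu,y)$ to $(\mu + x, y)$. Let
\[
\rho = \bigoplus_{\mu,\nu}
\frac{1}{\dim V_\mu \dim V_\nu} \otimes \psi_{\mu\nu}\psi_{\mu\nu}^* .
\]
This is a density matrix of finite rank on $\cM$, and it commutes
with the first action. Let $Z \in \cM \otimes K_t$ be a purification
of $\rho$, with $\dim K_t \geq \dim K_{t-1}$. As an element of $\cH
\otimes (\bC^d \otimes K_t)$ it is invariant and has weight
$w_{t-1}$. By the uniqueness of purifications, $Z = T_t \Psi_{t-1}$
for an isometry $T_t$. Now $J\rho J^{-1}$ commutes with the second
action. So $\Psi_t = (J \otimes 1)Z$ is invariant, and it has weight
$w_t$ by Lemma \ref{lemma:blocks}.

We obtain $T_{n+1}$ in the same way. This time we take $\psi_{\mu\nu}
= 0$ for $\nu \neq \mu$, and $\psi_{\mu\mu} = f_\mu(Y)\zeta_\mu$ with
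$f_\mu(y) = \sqrt{w_n(\mu,y)/q_\mu(y)}$. The fidelity is $\sum_\mu
|\zeta_\mu^*\psi_{\mu\mu}|^2$, as claimed.
\end{proof}

\subsection{Staircases}
It remains to construct a good history. We shall pass the mark from
one antidiagonal of a square to the next. In this subsection we
prepare the measures that we need.

\begin{notation}
For $k \geq 0$ let $\Lambda_k = \{-k, -k+2, \dots, k\}$, let
$\Lambda_{-1} = \emptyset$, and put
\[
\varphi_k(u) = \prod_{y \in \Lambda_{k-1}} (u - y) \Big/
\prod_{x \in \Lambda_k} (u - x).
\]
This function is odd, and it is positive for $u > k$. Its residue at
$2i - k$ is $b_i b_{k-i}$, where $b_i = (2i-1)!!/(2i)!!$ and $b_0 =
1$. For $k \geq 1$ we have
\begin{equation}\label{eq:phi}
\varphi_k \varphi_{k-1} = \frac{1}{u^2 - k^2}, \qquad
\frac{\varphi_k}{\varphi_{k-1}} =
\prod_{y \in \Lambda_{k-1}} \frac{(u-y)^2}{(u-y)^2 - 1}.
\end{equation}
In particular $\varphi_k/\varphi_{k-1} > 1$ for $u > k$. We also put
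\[
\theta(u) = \Big( \frac{u^2 - 1}{u^2 - 4} \Big)^2
\qquad \text{and} \qquad v = \frac85 .
\]
\end{notation}

\begin{lemma}\label{lemma:theta}
If $k \geq 4$ is even and $u > k$, then $\displaystyle \theta \leq
\frac{k+2}{k+1} \cdot \frac{\varphi_k}{\varphi_{k-1}}$.
\end{lemma}

\begin{proof}
Let $z = 1/(u^2 - 4)$. Keeping only $y = \pm1, \pm3$ in
(\ref{eq:phi}), we have
\[
\frac{\varphi_k}{\varphi_{k-1}}
\geq 1 + \sum_{y = \pm1, \pm3} \frac{1}{(u-y)^2}
\geq 1 + \frac{2}{u^2 - 1} + \frac{2}{u^2 - 9} \geq 1 + 4z .
\]
Next, $\theta = (1 + 3z)^2 \leq (1 + 4z)(1 + \frac94 z)$. Finally
$\frac94 z \leq \frac{1}{k+1}$, because $9(k+1) \leq 4(k^2 - 4)$ for
$k \geq 4$.
\end{proof}

\begin{proposition}\label{prop:staircase}
Let $\ell \geq 3$. For $0 \leq k \leq \ell - 1$ there are symmetric
probability measures $m_k$ and $m'_k$ on $\Lambda_k$ such that

\smallskip\noindent
$i)$ $\varphi_k \cdot (G_{m_k} - G_{m_{k-1}}) \geq 0$ and $\varphi_k
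\cdot (G_{m'_k} - G_{m'_{k-1}}) \geq 0$ for $k \geq 1$;

\smallskip\noindent
$ii)$ $(\ell^2 - v)\, m'_{\ell-1}(x) = (\ell^2 - x^2)\,
m_{\ell-1}(x)$ for all $x$.
\end{proposition}

\begin{proof}
We have no choice but $m_0 = m_0' = \delta_0$ and $m_1 = m_1' =
\frac12(\delta_{-1} + \delta_1)$. For $k \geq 2$ let $a_k = 1$ if $k$
is even and $a_k = 2$ if $k$ is odd. Then $\pm a_k$ are simple zeros
of $\varphi_k$, and we put $s_k = -1/\varphi_k'(a_k)$. From
$1/\varphi_k = (u^2 - k^2)\varphi_{k-1}$ we find
\[
s_{2j} = (4j^2 - 1)\, b_j b_{j-1}, \qquad
s_{2j+1} = (2j-1)(2j+3)\, b_{j+1} b_{j-1}.
\]
Let $r_k = s_k/((k+1)^2 - a_k^2)$. Then $r_2 = 3/16$, and for $k \geq
3$
\begin{equation}\label{eq:ratios}
\Big( \frac{s_k}{s_{k-1}}, \frac{r_k}{r_{k-1}} \Big) =
\begin{cases}
\big( \frac{k+2}{k+1}, \frac{k+2}{k+3} \big) & k \text{ odd,} \\[4pt]
\big( \frac{k-1}{k-2}, \frac{k-1}{k} \big) & k \text{ even.}
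\end{cases}
\end{equation}

Consider the odd rational functions
\begin{align*}
\tau_k &= \frac{s_k\, \varphi_k}{(u^2 - a_k^2)^2}, \\
\tilde\tau_k &= (\ell^2 - a_k^2)\,
\frac{(k+1)^2 - u^2}{(k+1)^2 - a_k^2}\, \tau_k
= - \frac{(\ell^2 - a_k^2)\, r_k}{(u^2 - a_k^2)^2\, \varphi_{k+1}} .
\end{align*}
Both are $O(u^{-3})$ at infinity and have only simple poles, at
$\Lambda_k$ and at $\pm a_k$. The residues on $\Lambda_k$ are
positive. At $\pm a_k$ the residue of $\tau_k$ is $-1/(4a_k^2)$, and
that of $\tilde\tau_k$ is $-(\ell^2 - a_k^2)/(4a_k^2)$.

Let $\gamma$ be the measure on $\{\pm1, \pm2\}$ with $\gamma(x) =
v/(4x^2)$. It has mass $1$, second moment $v$, and fourth moment $4$.
So $\gamma'(x) = \frac{\ell^2 - x^2}{\ell^2 - v}\gamma(x)$ is also a
probability measure. For $k \geq 2$ we define $m_k$ and $m_k'$ by
\begin{equation}\label{eq:families}
G_{m_k} = G_\gamma + v\, \tau_k, \qquad
G_{m'_k} = G_{\gamma'} + \frac{v}{\ell^2 - v}\, \tilde\tau_k .
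\end{equation}
In each sum the poles at $\pm a_k$ cancel, and the other two atoms of
$\gamma$ and $\gamma'$ lie in $\Lambda_k$. Hence these are symmetric
probability measures on $\Lambda_k$. Since $\tilde\tau_{\ell-1} =
(\ell^2 - u^2)\tau_{\ell-1}$, comparing residues gives ($ii$).

We prove ($i$) in three cases. The expressions are even in $u$, so we
may assume $u > 0$.

\medskip\noindent
\textbf{Case 1.} $k \leq 2$.

For $k = 1$ the expression is $(u^2 - 1)^{-2}$. If $m$ is a symmetric
probability measure on $\Lambda_2$ with second moment $c$, then $c
\leq 4$ and
\[
\varphi_2 \cdot (G_m - G_{m_1}) =
\frac{(c-1)u^2 + 4 - c}{u^2(u^2 - 4)^2}.
\]
So we need only $c \geq 1$. For $m_2$ we have $c = v$, since $\tau_2
= O(u^{-5})$. For $m_2'$ we have, as $\ell \geq 3$,
\[
c = \frac{v\ell^2 - 4 - v(\ell^2 - 1) r_2}{\ell^2 - v}
= \frac{13\ell^2 - 37}{10\ell^2 - 16} \geq 1 .
\]

\medskip\noindent
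\textbf{Case 2.} The measures $m_k$ for $k \geq 3$.

We must show that $\varphi_k\tau_k - \varphi_k\tau_{k-1} \geq 0$. We
always have $\varphi_k\tau_k \geq 0$. For $u < k$ we have
$\varphi_k\tau_{k-1} \leq 0$, by (\ref{eq:phi}). For $u > k$ the
functions $\varphi_k$, $\tau_k$, and $\tau_{k-1}$ are positive, and
\[
\frac{\tau_k}{\tau_{k-1}} = \frac{s_k}{s_{k-1}} \cdot
\frac{\varphi_k}{\varphi_{k-1}} \cdot \theta^{\pm1},
\]
with the upper sign for odd $k$. If $k$ is odd, all three factors
exceed $1$. If $k$ is even, the product is at least $1$ by Lemma
\ref{lemma:theta}, because $\frac{k-1}{k-2} \geq \frac{k+2}{k+1}$.

\medskip\noindent
\textbf{Case 3.} The measures $m'_k$ for $k \geq 3$.

We must show that $\varphi_k\tilde\tau_k - \varphi_k\tilde\tau_{k-1}
\geq 0$. By the second formula for $\tilde\tau_{k-1}$, we always have
$\varphi_k\tilde\tau_{k-1} \leq 0$. By the first formula for
$\tilde\tau_k$, we have $\varphi_k\tilde\tau_k \geq 0$ for $u \leq
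k+1$. For $u > k+1$ the function $\varphi_k$ is positive,
$\tilde\tau_k$ and $\tilde\tau_{k-1}$ are negative, and we need the
ratio
\[
\frac{\tilde\tau_k}{\tilde\tau_{k-1}} =
\frac{r_k}{r_{k-1}} \cdot \frac{\varphi_k}{\varphi_{k+1}} \cdot
\Big( \frac{\ell^2 - 4}{\ell^2 - 1}\, \theta \Big)^{\pm1}
\]
to be at most $1$. Again the upper sign is for odd $k$, and in that
case we use (\ref{eq:ratios}) and Lemma \ref{lemma:theta} for $k+1$.
If $k$ is even, the ratio is at most $\frac{k-1}{k} \cdot
\frac{\ell^2 - 1}{\ell^2 - 4}$. This is at most $1$ because $3k \leq
3(\ell - 1) \leq \ell^2 - 1$.
\end{proof}

\subsection{Crossing a square}
We use the measures $m_k$ on the first half of the square, and the
measures $m_k'$, in reverse order, on the second half.

\begin{theorem}\label{thm:square}
Let $3 \leq \ell \leq d$. There is a history in which $w_{\ell^2 -
1}$ gives mass $1 - v/\ell^2$ to the $\ell \times \ell$ square with
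the box $(\ell,\ell)$ marked. If $\ell = d$, the remaining mass is on
$(d+1, d, \dots, d, d-1)$ with the box $(1, d+1)$ marked.
\end{theorem}

\begin{proof}
For a measure $\alpha$ on $[-d,d]$ let $\hat\alpha(x) = (1 +
x/d)\alpha(x)$. If $\alpha$ and $\beta$ are symmetric and have the
same mass, then $\hat\alpha$ and $\hat\beta$ also have this mass, and
\begin{equation}\label{eq:hat}
G_{\hat\beta} - G_{\hat\alpha} = (1 + u/d)(G_\beta - G_\alpha).
\end{equation}
For $1 \leq k \leq 2\ell - 1$ let $\mu^k$ be the diagram with
$\mu^k_i = \max(0, \min(\ell, k + 1 - i))$ for $i \leq \ell$, and
$\mu^k_i = 0$ for $i > \ell$. Thus $\mu^1 = \square$ and
$\mu^{2\ell-1}$ is the square. The boxes of $\mu^{k+1} \setminus
\mu^k$ form an antidiagonal of the square. They are addable in
$\mu^k$ and removable in $\mu^{k+1}$. We make non-zero moves only at
$\mu^1, \dots, \mu^{2\ell-2}$. Mass which the move at $\mu^k$ puts on
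this antidiagonal then waits until it reaches $\mu^{k+1}$, as in
Remark \ref{rem:waiting}.

First let $k \leq \ell - 1$. By (\ref{eq:R}) we have $R_{\mu^k} = (u
+ d)\varphi_k$. So $(\hat m_{k-1}, \hat m_k)$ is a move at $\mu^k$,
by (\ref{eq:hat}) and Proposition \ref{prop:staircase}. These moves
bring all the mass to $\mu^\ell$, where the diagonal of the mark has
distribution $\hat m_{\ell-1}$.

Now let $k = 2\ell - 1 - j$, with $j = \ell - 1, \dots, 1$. Here
(\ref{eq:R}) gives
\[
R_{\mu^k} = \frac{u + d}{(u^2 - \ell^2)\, \varphi_j}.
\]
So $\Lambda_j \subseteq \Rem(\mu^k)$, and $\Add(\mu^k)$ consists of
$\Lambda_{j-1}$, of $\ell$, and, if $\ell < d$, of $-\ell$. Put
\[
\sigma_j(x) = \frac{\ell^2 - v}{\ell^2 - x^2}\, m'_j(x), \qquad
H_j = \frac{\ell^2 - v}{u^2 - \ell^2}\, (G_{m'_j} - G_{m'_{j-1}}).
\]
Then $\sigma_{\ell-1} = m_{\ell-1}$ by Proposition
\ref{prop:staircase} ($ii$), and $\sigma_0 = (1 - v/\ell^2)\delta_0$.
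The function $H_j$ is odd and has simple poles. Reading off its
residues we get
\[
H_j = G_{\beta_j} - G_{\sigma_j}, \qquad
\beta_j = \sigma_{j-1} + \varepsilon_j(\delta_{-\ell} + \delta_\ell),
\]
where $\varepsilon_j = \frac{\ell^2 - v}{2\ell}(G_{m'_j} -
G_{m'_{j-1}})(\ell)$. As $\varphi_j(\ell) > 0$ we have $\varepsilon_j
\geq 0$. As $H_j = O(u^{-2})$, the measures $\beta_j$ and $\sigma_j$
have the same mass. Moreover
\[
R_{\mu^k} \cdot (1 + u/d)\, H_j =
\frac{(\ell^2 - v)(u + d)^2}{d\,(u^2 - \ell^2)^2} \cdot
\frac{G_{m'_j} - G_{m'_{j-1}}}{\varphi_j} \geq 0 .
\]
If $\ell = d$, then $\hat\beta_j$ has no mass at $-\ell$. So in all
cases $(\hat\sigma_j, \hat\beta_j)$ is a move at $\mu^k$.

This move passes $\hat\sigma_{j-1}$ on to $\mu^{k+1}$. The rest of
its mass marks $(1, \ell+1)$ or $(\ell+1, 1)$. We let this part wait
until it reaches the union of $\mu^{2\ell-2}$ with its marked box,
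which happens at time $\ell^2 - 1$. At the same time the mass
$\hat\sigma_0(0) = 1 - v/\ell^2$ arrives at the square.
\end{proof}

\section{Return to the inversion problem}\label{sec:return}

In this section we use the diagrams
\[
\eta = (d, \dots, d, d-1) \qquad \text{and} \qquad
\kappa = (d+1, d, \dots, d),
\]
for which
\[
R_\eta = \frac{u^2 - 1}{u(u - d)} \qquad \text{and} \qquad
R_\kappa = \frac{u(u - d)}{(u - d)^2 - 1}.
\]
By (\ref{eq:moments}) the mean of $q_\kappa$ is $1/d$. Hence
$q_\kappa = (1 - d^{-2})\delta_0 + d^{-2}\delta_d$, which has second
moment $1$.

\begin{proposition}\label{prop:upper}
For $d \geq 3$ there is a protocol with $d^2 + 1$ queries that
inverts.
\end{proposition}

\begin{proof}
Take $\ell = d$ in Theorem \ref{thm:square} and let all the mass wait
for one more step. Then $w_{d^2}$ lives on $\kappa$, with mass $1 -
v/d^2$ on the diagonal $0$ and mass $v/d^2$ on the diagonal $d$.

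Let $\kappa^\pm$ be obtained from $\kappa$ by adding the box on the
diagonal $d \pm 1$. Since $d \geq 3$ we have $\Rem(\kappa^\pm) = \{0,
d \pm 1\}$. The mean of $q_{\kappa^\pm}$ is $2/d$, so
$q_{\kappa^\pm}(d \pm 1) = \frac{2}{d(d \pm 1)}$. Let
\[
\alpha = \Big( \frac{2}{d^2 - 1} - \frac{v}{d^2} \Big) \delta_0
+ \frac{v}{d^2}\, \delta_d, \qquad
\beta = \frac{\delta_{d-1}}{d(d-1)} + \frac{\delta_{d+1}}{d(d+1)} .
\]
Both have mass $2/(d^2 - 1) < 1$, so $\alpha \leq w_{d^2}(\kappa,
\cdot)$. With $s = u - d$ we have
\[
G_\beta - G_\alpha
= \frac{1}{du} \Big( \frac{1}{s+1} + \frac{1}{s-1} - \frac vs \Big)
= \frac{(2 - v)s^2 + v}{d\, u\, s\, (s^2 - 1)} .
\]
Since $0 < v < 2$, the pair $(\alpha,\beta)$ is a move at $\kappa$.
It leaves the mass $1 - 2/(d^2 - 1)$ at $(\kappa, 0)$. This mass
waits, and we send $\frac12 - \frac{1}{d(d \pm 1)}$ of it to
$(\kappa^\pm, 0)$. Then $w_{d^2+1}(\kappa^\pm, \cdot) = \frac12
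q_{\kappa^\pm}$, and Proposition \ref{prop:steps} ($ii$) applies.
\end{proof}

The first assertion of the next proposition is the bound of
\cite{oym}. We derive it again because we need the case of equality.

\begin{proposition}\label{prop:lower}
If a protocol with $n$ queries inverts, then $n \geq d^2$. If $n =
d^2$, then $d = 2$.
\end{proposition}

\begin{proof}
Let $w_0, \dots, w_n$ be the history of the protocol, and let $\pi_t$
be the distribution of the diagonal of the mark under $w_t$. Let
$H_\mu = G_{\beta_\mu} - G_{\alpha_\mu}$, where $(\alpha_\mu,
\beta_\mu)$ is the move made at $\mu$. Then
\begin{equation}\label{eq:sum}
G_{\pi_t} - G_{\pi_{t-1}} = \sum_{|\mu| = t} H_\mu .
\end{equation}
Since $R_\mu \to 1$ at infinity, $H_\mu(u) = h_1 u^{-2} + h_2 u^{-3}
+ \cdots$ is non-negative for large $u$ of either sign. So $h_1 \geq
0$, and $h_1 = 0$ forces $h_2 = 0$. In other words a move cannot
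lower the first moment, and if it preserves the first moment it also
preserves the second.

By Proposition \ref{prop:steps} and (\ref{eq:moments}), the mean of
$\pi_n$ is $(n + 1 - d^2)/d$. As $\pi_0 = \delta_0$ this rules out $n
= 0$. No mass can wait at $(\square, 0)$, so $\pi_1$ lives on
$\{\pm1\}$. If $c$ is its mean then
\[
R_\square H_\square = \frac{u(u + d)}{u^2 - 1} \cdot
\frac{1 + cu}{u(u^2 - 1)} \geq 0,
\]
and this forces $c = 1/d$. Comparing the means of $\pi_1$ and $\pi_n$
gives $n \geq d^2$.

Suppose now that $n = d^2$. Then every move after the first preserves
the first two moments, so $\pi_n$ has second moment $1$. A diagram
$\mu \neq \kappa$ with $|\mu| = d^2 + 1$ has $\mu_1 \geq \mu_d + 2$.
Moving a box from its last longest row to its first shortest row
strictly lowers $\sum_i (\mu_i - i)^2$, and repeating this leads to
$\kappa$. By (\ref{eq:moments}), the second moment of $q_\mu$ is
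therefore greater than that of $q_\kappa$, which is $1$. Hence $w_n$
lives on $\kappa$ and $\pi_n = q_\kappa$. It follows that every
diagram carrying mass at any time is contained in $\kappa$. Also, by
(\ref{eq:sum}),
\begin{equation}\label{eq:budget}
\sum_{\mu \neq \square} H_\mu = G_{q_\kappa} - G_{\pi_1}
= \frac{d^2 - 1}{d\, u(u^2 - 1)(u - d)} .
\end{equation}

At the end the mass $1 - d^{-2}$ marks the box $(d,d)$. It was put
there by moves at diagrams in which this box is addable, that is at
$\eta$ or at $\eta' = \kappa \setminus \{(d,d)\}$. The move at
$\eta'$ must stay inside $\kappa$, so $\beta_{\eta'}$ is a multiple
of $\delta_0$. Then $\alpha_{\eta'}$ has second moment $0$. As $0
\notin \Rem(\eta')$, this move is zero. Thus $\beta_\eta(0) \geq 1 -
d^{-2}$. Since $H_\eta = O(u^{-4})$ and its poles are among $0$, $\pm
1$, and $d$, we have
\[
H_\eta = \frac{d\, \beta_\eta(0)}{u(u^2 - 1)(u - d)} .
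\]
For large $u$ this is at least the right-hand side of
(\ref{eq:budget}), while all the terms on the left are non-negative.
So every move other than those at $\square$ and $\eta$ is zero.

The mass entering the move at $\eta$ has therefore waited ever since
the first step, and it marks $(1,2)$ or $(2,1)$. But the removable
boxes of $\eta$ are $(d-1, d)$ and $(d, d-1)$. Hence $d = 2$.
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower}, together with the
protocol of \cite{ysm} for $d = 2$, determine $N(d)$ in every
dimension.

\begin{theorem}\label{thm:main}
The least number of queries with which an unknown $d \times d$
unitary can be inverted deterministically and exactly is $4$ if $d =
2$, and $d^2 + 1$ if $d \geq 3$.
\end{theorem}

The theorem counts queries only, and we have not estimated the number
of elementary gates needed for the isometries $T_t$. Crossing a
smaller square gives the result on approximate inversion announced in
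Remark \ref{rem:earlier}.

\begin{theorem}\label{thm:fidelity}
For $3 \leq \ell \leq d$ we have $F(\ell^2 - 1, d) \geq (\ell^2 -
\frac85)/d^2$. Consequently, for $8 \leq n < d^2$,
\[
\frac{n - 2\sqrt{n+1} - 1}{d^2} \leq F(n,d) \leq \frac{n+1}{d^2}.
\]
\end{theorem}

\begin{proof}
Let $\mu$ be the $\ell \times \ell$ square. Then $\Rem(\mu) \subseteq
\{-d, 0\}$ and $q_\mu$ has mean $(\ell^2 - d^2)/d$, so $q_\mu(0) =
\ell^2/d^2$. Theorem \ref{thm:square} and Proposition
\ref{prop:steps} ($ii$) give a protocol with $\ell^2 - 1$ queries and
fidelity at least $(1 - v/\ell^2)\,\ell^2/d^2$. This is the first
claim.

Surplus queries can be spent on an auxiliary system, so $F(n,d)$ is
non-decreasing in $n$. Take $\ell = \lfloor \sqrt{n+1} \rfloor$. Then
$n + 1 - 2\ell \leq \ell^2 \leq n + 1$, and the lower bound follows.
The upper bound is (\ref{eq:cyz}), from \cite{cyz}.
\end{proof}

\end{document}
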